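\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Metrics on $S^2$ with finite rotational symmetry]
{Optimal bounds for the invariant spectrum of metrics on $S^{2}$ with finite rotational symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Abreu and Freitas proved that the $S^1$-invariant eigenvalues of a sphere of revolution in $\R^3$ are smaller than those of the doubly covered disc of the same area. We replace $S^1$ by a finite cyclic group $\Z_m$, so that the eigenvalue problem is no longer one-dimensional.

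We first give an explicit bound for all $\Z_m$-invariant eigenvalues which contains their inequality as a special case. We then look for the optimal bounds under non-negative Gauss curvature, and find that they depend on the parity of the index $j$. For even $j$ the bound given by the double disc holds unchanged for every $m\geq3$, and it is optimal for $m\geq 2j$. For odd $j$ and $m\geq C_0j$, with $C_0$ an absolute constant, that bound fails and the optimal one is given by the doubly covered regular $m$-gon. A reverse Faber--Krahn inequality for symmetric convex plane domains follows from the same proof.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth metric $g$ on $S^2$ with area $4\pi$ and Gauss curvature $K$. The $j$-th positive eigenvalue of its Laplacian is at most $2j$. This is due to Hersch~\cite{hers} for $j=1$, and to Karpukhin, Nadirashvili, Penskoi and Polterovich~\cite{knpp} in general. If $g$ is invariant under a circle action, the eigenvalues $\la_j^{S^1}(g)$ with invariant eigenfunctions obey no such universal bound~\cite{eng,af}. However, Abreu and Freitas~\cite{af} showed that surfaces of revolution in $\R^3$, and in particular invariant metrics with $K\geq0$, satisfy
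\begin{equation}\label{eq:af}
\la_j^{S^1}(g)<\frac{\xi_j^2}{2},\qquad j\geq1 .
\end{equation}
Here $\xi_{2i-1}$ and $\xi_{2i}$ are the $i$-th positive zeros of $J_0$ and $J_0'$, respectively. The right-hand side is optimal, being the corresponding eigenvalue of the doubly covered disc.

This theorem was extended to hypersurfaces of revolution by Colbois, Dryden and El Soufi~\cite{cde}, and bounds for toric K\"ahler metrics of non-negative scalar curvature were found by Hall and Murphy~\cite{hm}. These results need a continuous group of isometries. For finite groups, Vinokurov~\cite{vin} has maximized the eigenvalues of the \emph{full} spectrum over invariant metrics on $S^2$, and for cyclic groups the answer is again $2j$.

Our aim is to find what becomes of~\eqref{eq:af} when $g$ is only invariant under the group $\Z_m$ generated by the rotation of angle $2\pi/m$ about the poles $N$ and $S$. We write
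\[
0=\la_0^m(g)<\la_1^m(g)\leq\la_2^m(g)\leq\cdots
\]
for the eigenvalues on $\Z_m$-invariant functions. Applying~\cite{knpp} to the quotient sphere gives
\begin{equation}\label{eq:knpp}
\la_j^m(g)\leq 2mj,
\end{equation}
which degenerates as $m$ grows. When $K\geq0$, comparison arguments such as Cheng's~\cite{cheng} give bounds independent of $m$, but not the constants in~\eqref{eq:af}.

By uniformization there is a conformal coordinate $z$ in which the poles are $0$ and $\infty$ and $\Z_m$ acts by rotations. We call the sets $\{|z|<r\}$ \emph{polar caps}, and we call a $2$-form \emph{zonal} if it is invariant under all rotations of $z$. For $0\leq\beta<1$ let
\[
\kappa(m,\beta)=1+\sum_{n\geq1}\frac{1}{mn+1}\left(\frac{\beta(\beta+1)\cdots(\beta+n-1)}{n!}\right)^2 .
\]

\begin{theorem}\label{thm1}
Let $m\geq2$ and let $g$ be a smooth $\Z_m$-invariant metric on $S^2$ of area $4\pi$, such that the total curvature of every polar cap lies in $[0,4\pi]$. Let $\omega$ be any smooth zonal $2$-form for which
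\[
\beta=\frac1{2\pi m}\int_{S^2}|K\,dA-\omega|<1 .
\]
Then
\[
\la_j^m(g)<\kappa(m,\beta)\,\frac{\xi_j^2}{2},\qquad j\geq1 .
\]
In particular, if $K\geq0$ and $m\geq3$, then $\la_j^m(g)<\kappa_m\,\xi_j^2/2$, where
\[
\kappa_m=\kappa\Big(m,\frac2m\Big)=\frac{\Gamma(1-\frac2m)\,\Gamma(1+\frac1m)^2}{\Gamma(1+\frac2m)\,\Gamma(1-\frac1m)^2}=1+\frac{4\zeta(3)}{m^3}+O(m^{-5}).
\]
\end{theorem}

This contains~\eqref{eq:af}. Indeed, on a surface of revolution in $\R^3$ a polar cap has total curvature $2\pi(1-\dot r)\in[0,4\pi]$, where $\dot r$ is the arclength derivative of the distance to the axis. We may take $\omega=K\,dA$, so that $\beta=0$ and $\kappa=1$, and $\la_j^m(g)=\la_j^{S^1}(g)$ once $m$ is large.

Our two main results give the optimal bounds when $K\geq0$. For even indices the factor $\kappa_m$ can be removed altogether.

\begin{theorem}\label{thm2}
Let $m\geq3$ and let $j\geq2$ be even. Every smooth $\Z_m$-invariant metric $g$ on $S^2$ with area $4\pi$ and $K\geq0$ satisfies
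\[
\la_j^m(g)<\frac{\xi_j^2}{2}.
\]
The bound is optimal whenever $\xi_j$ does not exceed the first positive zero of $J_m'$. This is the case for $m\geq2j$, and for all $m\geq3$ if $j=2$.
\end{theorem}

For odd indices a different extremal surface appears. Let $P_m$ be the regular $m$-gon of area $2\pi$, and let $\la_1^D(P_m)<\la_2^D(P_m)\leq\cdots$ be its Dirichlet eigenvalues on $\Z_m$-invariant functions.

\begin{theorem}\label{thm3}
There is an absolute constant $C_0$ with the following property. Let $j=2i-1$ be odd and $m\geq C_0j$. Every smooth $\Z_m$-invariant metric $g$ on $S^2$ with area $4\pi$ and $K\geq0$ satisfies
\[
\la_j^m(g)<\la_i^D(P_m).
\]
This bound is optimal, and it is strictly larger than $\xi_j^2/2$.
\end{theorem}

Thus the supremum of $\la_j^m$ under $K\geq0$ is determined for all $j$ up to a fixed multiple of $m$. By~\eqref{eq:knpp}, and since $\xi_j\sim\pi j/2$, the optimality statements in Theorems~\ref{thm2} and~\ref{thm3} cannot hold unless $m$ is at least a constant times $j$. The proof of Theorem~\ref{thm3} also gives a result in the plane.

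\begin{corollary}\label{cor4}
Let $m\geq C_0$. Among bounded convex plane domains of given area with a rotational symmetry of order $m$, the regular $m$-gon is the only one, up to congruence, that maximizes the first Dirichlet eigenvalue.
\end{corollary}

The closest earlier result of this type known to us is the reverse Faber--Krahn inequality of Bucur and Fragal\`a~\cite{bf}, for axisymmetric convex domains modulo linear maps. See also~\cite{fp} for the affine problem in general.

We have not computed $C_0$, and we do not determine the optimal bound for odd $j$ when $m<C_0j$. Theorem~\ref{thm1} still applies there. For example, together with the explicit spectra of the doubled equilateral triangle and square, it places the supremum of $\la_1^3$ in $[3.62,3.74]$ and that of $\la_1^4$ in $[3.14,3.17]$. We expect the doubled regular polygon to be extremal for $\la_1^m$ for all $m\geq3$.

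The proofs build on several known ideas. Theorem~\ref{thm1} combines the area (moment map) coordinate of~\cite{af}, applied to a geometric mean of the metric, with conformal transplantation in the manner of P\'olya and Szeg\H{o}~\cite{ps}. Theorem~\ref{thm2} uses functions of distance with disjoint supports, as in~\cite{cheng}, and parallel coordinates, as in~\cite{pw}. Its main new ingredient is a lower bound for the area covered by two touching balls centred at the poles. In Theorem~\ref{thm3} the polygon is described by its Schwarz--Christoffel map, as in the work of Berghaus, Georgiev, Monien and Radchenko~\cite{bgmr} on the expansion of $\la_i^D(P_m)$, where the constant $\kappa_m$ also occurs. An expansion is not enough for an exact maximization, and our task is to control every error term by the distance of the curvature measure from a point mass.

In \S2 we describe invariant metrics through their curvature measures and work out the extremal examples. Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3} are proved in \S3, \S4 and \S5, respectively, and Corollary~\ref{cor4} at the end of \S5.

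\section{Preliminaries and background}

\subsection{Description of invariant metrics}

Put $\al=2/m$ and $z^m=e^{t+\sqrt{-1}\theta}$. The quotient of $S^2\setminus\{N,S\}$ is the cylinder $\Sigma=\R\times\R/2\pi\Z$. We denote its points by $x=(t,\theta)$ or $\zeta=(s,\varphi)$ and write $\Delta=\partial_t^2+\partial_\theta^2$. Integrals and convolutions on $\Sigma$ refer to the measure $dt\,d\theta/2\pi$. For a function $F$ on $\Sigma$, we denote by $\ov F(t)$ its mean in $\theta$ and put $F^\perp=F-\ov F$. Let
\[
H(t,\theta)=2\log\big|1-e^{-|t|+\sqrt{-1}\theta}\big|=-2\sum_{k\geq1}\frac{e^{-k|t|}\cos k\theta}{k}.
\]
Then $\ov H=0$ and $\Delta(|t|+H)=2\delta$, where $\delta$ is the unit mass at the origin. Consequently $\Delta(H*F)=2F^\perp$.

A smooth invariant metric descends to $\rho\,(dt^2+d\theta^2)$, with $\log\rho+\al|t|$ bounded. By Gauss--Bonnet, the signed measure
\[
\mu=\frac{m}{4\pi}K\,dA
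\]
on $\Sigma$ has total mass $1$, and $\Delta\log\rho=-2\al\mu$. The function $\log\rho+\al(|t|+H)*\mu$ is bounded and harmonic, hence constant. So $\rho$ is a constant multiple of $pe^v$, where
\begin{equation}\label{eq:pv}
p(t)=\text{const}\cdot\exp\Big(-\al\int|t-s|\,d\mu(\zeta)\Big),\qquad \int p=1,\qquad v=-\al H*\mu .
\end{equation}
Since $\ov v=0$, Jensen's inequality gives $\ov{e^v}\geq1$. The hypothesis on polar caps in Theorem~\ref{thm1} says that $0\leq\mu\{s<t\}\leq1$, that is,
\begin{equation}\label{eq:cap}
|p'|\leq\al p .
\end{equation}
It holds automatically if $\mu\geq0$.

\subsection{The invariant eigenvalues}

Let $a(\mu)=\int pe^v$, and let $0=\La_0(\mu)<\La_1(\mu)\leq\cdots$ be the min-max values of
\begin{equation}\label{eq:ray}
\int|\nabla F|^2\Big/\int pe^vF^2 .
\end{equation}
Bounded functions of finite energy are admissible, because the poles have zero capacity. The quotient has area $2\pi\al$, so
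\begin{equation}\label{eq:norm}
\la_j^m(g)=\frac{\La_j(\mu)\,a(\mu)}{\al}.
\end{equation}
In the coordinate $z^m$, the density of the quotient metric is integrable and tends to infinity at the poles. Approximating it from below by smooth positive densities can only raise the eigenvalues. This justifies the deduction of~\eqref{eq:knpp} from the inequality $\la_j\cdot\text{Area}\leq8\pi j$ of~\cite{knpp}.

\subsection{Examples}\label{sec:ex}

Formula~\eqref{eq:pv} also describes doubly covered plane domains. Let $\phi$ be a Riemann map of a bounded convex $\Z_m$-invariant domain, sending $0$ to its centre. The Herglotz formula for $1+z\phi''/\phi'$ gives
\[
\phi'(z)=\phi'(0)\exp\Big(-\al\int\log(1-z^me^{-\sqrt{-1}\varphi})\,d\mu(\varphi)\Big)
\]
for a probability measure $\mu$ on the circle. Hence the double of the domain corresponds to $\mu$ placed on $\{s=0\}$. Eigenfunctions that are odd in $t$ are the invariant Dirichlet eigenfunctions of the domain, and even ones are the invariant Neumann eigenfunctions.

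\smallskip
\emph{The double disc.} If $\mu$ is uniform on $\{s=0\}$, then $v=0$ and $p$ equals
\[
\ell(t)=\frac\al2e^{-\al|t|}.
\]
The eigenfunctions independent of $\theta$ are $(\operatorname{sign}t)^kJ_0(\xi_ke^{-\al|t|/2})$, with eigenvalues $\al\xi_k^2/2$, where $\xi_0=0$. The remaining eigenvalues start at $\al(j_{m,1}')^2/2$, where $j'_{m,1}>m$ is the first positive zero of $J_m'$. The metrics
\begin{equation}\label{eq:appdisc}
(1+|z|^{2n})^{-2/n}|dz|^2
\end{equation}
are smooth on $S^2$ and have $K\geq0$. Their ratio to the double unit disc tends to $1$ uniformly as $n\to\infty$, so areas and eigenvalues converge.

\smallskip
\emph{The double polygon.} If $\mu=\delta$, then $\phi'=(1-z^m)^{-\al}$ is the Schwarz--Christoffel map of a regular $m$-gon. Here $p=\ell$ and $v=v_0:=-\al H$. By Parseval's identity $a(\delta)=\kappa(m,\al)$, and the polygon has area $\pi\kappa(m,\al)$. Its circumradius is $\int_0^1(1-r^m)^{-\al}dr$, a Beta integral, and this yields the closed form of $\kappa_m$. The invariant metrics
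\begin{equation}\label{eq:apppol}
\big(|1-z^m|^2+\eps+\eps|z|^{2m}\big)^{-\al}|dz|^2
\end{equation}
are smooth on $S^2$ and have $K\geq0$. They increase to the double polygon as $\eps\downarrow0$. Thus their eigenvalues are at least those of the double polygon, and their areas converge to its area.

\subsection{The area coordinate}

Assume~\eqref{eq:cap}, and translate $t$ so that $\int_0^\infty p=1/2$. Define an increasing map $\tau:\R\to\R$ by
\[
\ell(\tau(t))\,\tau'(t)=p(t),\qquad\tau(0)=0 .
\]
For $t\geq0$ we have $\ell(\tau(t))=\al\int_t^\infty p\geq p(t)$, and similarly for $t\leq0$. Hence
\begin{equation}\label{eq:tau}
0<\tau'\leq1 .
\end{equation}
When $v=0$ this is the comparison with the tent function in~\cite{af}.

\section{Proof of Theorem~\ref{thm1}}

We estimate the two factors in~\eqref{eq:norm} separately.

\begin{lem}\label{lem:rad}
If~\eqref{eq:cap} holds, then $\La_j(\mu)\leq\al\xi_j^2/2$. For a smooth metric and $j\geq1$ the inequality is strict.
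\end{lem}

\begin{proof}
Let $h$ lie in the span of the first $j+1$ eigenfunctions of the double disc that are independent of $\theta$, and put $F=h\circ\tau$. Then
\[
\int|\nabla F|^2=\int h'(\tau)^2\tau'^2\,dt\leq\int h'^2\leq\frac{\al\xi_j^2}{2}\int\ell h^2,
\qquad
\int pe^vF^2\geq\int pF^2=\int\ell h^2 .
\]
The min-max principle gives the inequality. If $p$ is smooth then $p\neq\ell$, so $\tau'<1$ on some interval. If $h$ is not constant, then $h'$ vanishes on no interval, by analyticity on each half-line. The first inequality above is therefore strict for such $h$, and the span is finite-dimensional.
\end{proof}

\begin{lem}\label{lem:area}
Under the hypotheses of Theorem~\ref{thm1} we have $a(\mu)\leq\kappa(m,\beta)$. If $\mu\geq0$ and $m\geq3$, then
\begin{equation}\label{eq:area}
a(\mu)\leq\kappa_m-\al^2\int p(t)\Var_\mu\big(e^{-|t-s|-\sqrt{-1}\varphi}\big)\,dt,
\end{equation}
where $\Var_\mu X=\int|X|^2d\mu-|\int X\,d\mu|^2$.
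\end{lem}

\begin{proof}
Convolution with $H$ annihilates zonal measures. Hence $v=-\beta H*(\epsilon\mu_1)$, where $\mu_1$ is a probability measure and $\epsilon(\zeta)=\pm1$. For fixed $t$ let
\[
c_k=\int\epsilon\,e^{-k|t-s|-\sqrt{-1}k\varphi}\,d\mu_1,
\qquad
\exp\Big(\beta\sum_{k\geq1}\frac{c_kZ^k}{k}\Big)=\sum_{n\geq0}a_n(t)Z^n .
\]
The squared modulus of this function of $Z$ has radial limit $e^{v(t,\theta)}$ at almost every point $e^{\sqrt{-1}\theta}$ of the unit circle. By Fatou's lemma, $\ov{e^v}\leq\sum|a_n|^2$.

Let $A_n=\beta(\beta+1)\cdots(\beta+n-1)/n!$, which is the value of $a_n$ when all $c_k=1$. The coefficient $a_n$ is a polynomial in $c_1,\dots,c_n$ with non-negative coefficients. It is homogeneous of degree $n$ if $c_k$ is given degree $k$. By H\"older's inequality $|c_k|\leq(\int e^{-2n|t-s|}d\mu_1)^{k/2n}$ for $k\leq n$, and so
\begin{equation}\label{eq:coef}
|a_n(t)|^2\leq A_n^2\int e^{-2n|t-s|}\,d\mu_1 .
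\end{equation}
By~\eqref{eq:tau} and the Hardy--Littlewood rearrangement inequality, for every $s$,
\[
\int p(t)e^{-2n|t-s|}dt\leq\int\ell(y)e^{-2n|y-\tau(s)|}dy\leq\int\ell(y)e^{-2n|y|}dy=\frac1{mn+1}.
\]
Summing over $n$ proves the first claim. If $\mu\geq0$ we may take $\mu_1=\mu$, $\epsilon=1$ and $\beta=\al$. Then $a_1=\al c_1$, and the two sides of~\eqref{eq:coef} for $n=1$ differ by $\al^2$ times the variance in~\eqref{eq:area}.
\end{proof}

Theorem~\ref{thm1} follows from~\eqref{eq:norm} and the two lemmas. For $K\geq0$ one takes $\omega=0$.

\section{Proof of Theorem~\ref{thm2}}

In this section we work on $S^2$ itself, with $K\geq0$ and $m\geq3$. Let $r_+$ and $r_-$ be the distances to $N$ and $S$, and let $d=\dist(N,S)$. We write $B_\pm(R)=\{r_\pm<R\}$, and $|\cdot|$ for area. In polar coordinates about either pole the area element is $J\,dr\,d\vartheta$, where $J/r$ is non-increasing and at most $1$ up to the cut locus.

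\subsection{The area of two touching balls}

\begin{lem}\label{lem:cover}
If $R_\pm\geq0$ and $R_++R_-\geq d$, then
\[
|B_+(R_+)|+|B_-(R_-)|\geq4\pi\gamma_m,\qquad\gamma_m=\min\Big(\frac\pi m,\frac\pi4\Big)\cot\frac\pi m .
\]
\end{lem}

\begin{proof}
We may assume that $R_++R_-=d$. Let $\Gamma$ be the union of the $m$ rotated copies of a minimizing geodesic from $N$ to $S$. For $x\neq N,S$, let $\chi_\pm(x)$ be the angle between the sides $d$ and $r_\pm(x)$ in the Euclidean triangle with sides $d,r_+(x),r_-(x)$. Every direction at a pole is within $\pi/m$ of a direction of $\Gamma$. Toponogov's theorem (see~\cite{ce}) therefore gives $\chi_\pm\leq\pi/m\leq\pi/3$, and hence $r_\pm\leq d$. Its hinge version then gives
\begin{equation}\label{eq:distG}
\dist(x,\Gamma)\leq r_\pm(x)\sin(\pi/m).
\end{equation}

Let $M_\pm=\{r_\pm\cos\chi_\pm\leq R_\pm\}$. These two sets cover $S^2\setminus\{N,S\}$, because $r_+\cos\chi_++r_-\cos\chi_-=d$. Along a minimizing geodesic from $N$ with arclength $r$, the function $r_-^2-r^2$ is concave, again by Toponogov's theorem. Hence
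\begin{equation}\label{eq:cos}
\cos\chi_+=\frac{r_+^2+d^2-r_-^2}{2dr_+}
\end{equation}
is non-decreasing along it, and the geodesic meets $M_+$ in an initial segment, of length $r_1$ say. If $r_1>0$, the monotonicity of $J/r$ gives
\[
\int_0^{\min(R_+,r_1)}J\,dr\geq\min\Big(1,\frac{R_+}{r_1}\Big)^2\int_0^{r_1}J\,dr\geq\int_0^{r_1}\cos^2\chi_+\,J\,dr .
\]
We integrate over directions, and argue in the same way at $S$, to obtain
\begin{equation}\label{eq:cover}
|B_+(R_+)|+|B_-(R_-)|\geq\int_{S^2}\min(\cos^2\chi_+,\cos^2\chi_-)\,dA .
\end{equation}

We estimate this integral in Fermi coordinates from $\Gamma$. By~\eqref{eq:distG}, a point of $\Gamma$ nearest to $x$ is not a pole. So, up to a null set, $S^2$ is the disjoint union of $2m$ regions
\[
\{(s,h):0<s<d,\ 0<h<h_0(s)\},
\]
one for each side of each geodesic. Here $s$ is arclength from $N$, $h=\dist(\cdot,\Gamma)$, and $h_0$ is the cut distance. The area element is $\tilde J\,ds\,dh$, with $\tilde J>0$, $\tilde J_{hh}=-K\tilde J$ and $\tilde J_h(s,0)=0$. Thus $\tilde J$ is non-increasing in $h$.

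The hinge comparison gives $r_\pm\leq q_\pm$, where $q_+^2=s^2+h^2$ and $q_-^2=(d-s)^2+h^2$. With $T=\tan(\pi/m)$, it follows from~\eqref{eq:distG} that $h_0(s)\leq T\min(s,d-s)$. Write $h=yh_0(s)$ and suppose that $Ty\leq1$. Then $h^2\leq s(d-s)$, that is, $q_+^2+q_-^2\leq d^2$. The function $r\mapsto(r^2+d^2-q_-^2)/(2dr)$ is therefore non-increasing on $(0,q_+]$, and~\eqref{eq:cos} gives
\[
\cos\chi_+\geq\frac{q_+^2+d^2-q_-^2}{2dq_+}=\frac s{q_+}\geq\frac1{\sqrt{1+T^2y^2}} .
\]
The same bound holds for $\chi_-$. So the integrand in~\eqref{eq:cover} is bounded below by the non-increasing function of $y$ that equals $(1+T^2y^2)^{-1}$ for $Ty\leq1$ and vanishes otherwise. Its mean over $(0,1)$ is $\gamma_m$. Chebyshev's integral inequality for two non-increasing functions, applied for each $s$, completes the proof.
\end{proof}

\subsection{The test functions}

Let $j=2i$ and $\la=\xi_{2i}^2/2$. Consecutive zeros of $J_0$ are less than $\pi$ apart, and those of $J_0'=-J_1$ are more than $\pi$ apart \cite[Ch.~XV]{wat}. Since $\xi_1=2.404\ldots$ and $\xi_2=3.831\ldots$, we get
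\[
\xi_{2i-1}<(i-0.21)\pi,\qquad\xi_{2i}>(i+0.21)\pi .
\]
If $m\leq i+1$, then $i\geq2$ and~\eqref{eq:knpp} already gives
\[
\la_j^m(g)\leq4i(i+1)<\frac{\pi^2}2(i+0.21)^2<\la .
\]
So let $m\geq i+2$. We have $\gamma_m\geq1-5/m^2$, directly for $m=3$ and from $x\cot x\geq\cos x$ for $m\geq4$. Also $0.84\,i(i+2)^2>5(i+0.21)^2$ for all $i\geq1$. Therefore
\begin{equation}\label{eq:zeros}
\frac{\xi_{2i-1}^2}{\xi_{2i}^2}<1-\frac{0.84\,i}{(i+0.21)^2}<1-\frac5{(i+2)^2}\leq\gamma_m .
\end{equation}

The function $f(\varrho)=J_0(\sqrt\la\,\varrho)$ satisfies $f'(\sqrt2)=0$. Its zeros $\varrho_1<\dots<\varrho_i$ divide $(0,\sqrt2)$ into $i+1$ intervals, and on each of them
\begin{equation}\label{eq:nodal}
\int f'^2\varrho\,d\varrho=\la\int f^2\varrho\,d\varrho .
\end{equation}
Choose $R_\pm$ so that $|B_\pm(R_\pm)|=\pi\varrho_i^2=2\pi\xi_{2i-1}^2/\xi_{2i}^2$. By~\eqref{eq:zeros} and Lemma~\ref{lem:cover} we have $R_++R_-<d$, so the two balls are disjoint.

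Call a set $V$ star-shaped about a pole if it contains every minimizing geodesic from any of its points to that pole. Let $A(r)$ be the area of the part of $V$ within distance $r$ of the pole. Then $A'(r)/r$ is non-increasing and at most $2\pi$, so almost everywhere
\begin{equation}\label{eq:star}
A'(r)^2\leq2\pi rA'(r)\leq4\pi A(r).
\end{equation}
If $A'(r)^2=4\pi A(r)>0$, then $A'(r)=2\pi r$, which forces $K=0$ on the ball of radius $r$.

Define functions $\varrho_\pm$ on $S^2$ by $\pi\varrho_\pm^2=|B_\pm(r_\pm)|$. By~\eqref{eq:star} they are $1$-Lipschitz, and they push area forward to $2\pi\varrho\,d\varrho$. Restrict $f$ to one of the first $i$ intervals, extend it by zero, and compose with $\varrho_+$ or $\varrho_-$. This gives $2i$ invariant Lipschitz functions, which are non-zero on disjoint subsets of the two balls. By~\eqref{eq:nodal} their Rayleigh quotients are at most $\la$.

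For the last test function let $u=\min(r_+-R_+,\,r_--R_-)$ and $\mathcal A(t)=|\{u<t\}|$. The set $\{r_+-R_+\leq r_--R_-\}$ is star-shaped about $N$, and its complement is star-shaped about $S$. Applying~\eqref{eq:star} to both gives $\mathcal A'^2\leq8\pi\mathcal A$. The function $\varrho$ defined on $\{u\geq0\}$ by $2\pi\varrho^2=\mathcal A(u)$ is thus $1$-Lipschitz. It equals $\varrho_i$ where $u=0$, and it pushes area forward to $4\pi\varrho\,d\varrho$ on $[\varrho_i,\sqrt2]$. Hence $F_0=f(\varrho)$, extended by zero to the two balls, has Rayleigh quotient at most $\la$.

This last inequality is strict. Otherwise $\mathcal A'(t)^2=8\pi\mathcal A(t)$ for values of $t$ arbitrarily close to $\max u$. The equality case of~\eqref{eq:star} would then give $K\equiv0$, contradicting Gauss--Bonnet.

Our $2i+1$ functions show that $\la_{2i}^m(g)\leq\la$. If equality held, a non-zero combination of them orthogonal to the first $2i$ invariant eigenfunctions would be an eigenfunction with eigenvalue $\la$. It could not involve $F_0$, so it would vanish on the open set $\{u>0\}$. This contradicts unique continuation.

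Finally, if $\xi_j\leq j'_{m,1}$, then $\xi_j^2/2$ is the $j$-th $\Z_m$-invariant eigenvalue of the double disc of area $4\pi$. The rescaled metrics~\eqref{eq:appdisc} then show that the bound is optimal. The cases listed in the theorem follow from $\xi_j<2j$ for even $j$, from $j'_{m,1}>m$, and from $j'_{3,1}=4.20\ldots>\xi_2$.

\section{Proof of Theorem~\ref{thm3}}

We return to the cylinder. Let $j=2i-1$ and
\[
\eta=\al j=2j/m .
\]
We assume that $\eta$ is smaller than a suitable absolute constant, and in particular that $\al\leq1/8$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

\subsection{Eigenfunctions of the double polygon}

Put $w=e^{v_0}-1$. The function $H$ has a logarithmic singularity at the origin and, together with its gradient, decays like $e^{-|t|}$. Since $|w|\leq\al|H|e^{\al|H|}$ and $6\al\leq3/4$, we obtain
\begin{equation}\label{eq:kernel}
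e^{|t|/2}(|H|+|\nabla H|)\in L^1\cap L^{3/2},\qquad
\ov{H^2}\leq C,\qquad
\big(\ov{|w|^3}\big)^{1/3}\leq C\al e^{-|t|}.
\end{equation}
Also $e^{v_0}\geq4^{-\al}\geq1/2$. Let $f_0,f_1,\dots$ be eigenfunctions for $\La_k(\delta)$, orthonormal in $L^2(\ell e^{v_0})$. They are bounded, because the density of the quotient metric on the sphere lies in $L^q$ for some $q>1$. Write
\[
\La=\La_j(\delta),\qquad\nu_k^2=\al\La_k(\delta)/2,\qquad\nu=\nu_j .
\]

\begin{lem}\label{lem:gap}
The eigenvalue $\La$ is simple, $f_j$ is odd in $t$, and $\La\kappa_m/\al=\la_i^D(P_m)$. Moreover $\La_{j-1}(\delta)\leq(1-c/j)\La$ and $\nu\leq C\eta$.
\end{lem}

\begin{proof}
By~\eqref{eq:kernel} and the embedding $H^1(\Sigma)\subset L^4(\Sigma)$,
\[
\int\ell|w|F^2\leq\al\,\|e^{|t|/2}w\|_2\,\|e^{-|t|/4}F\|_4^2\leq C\al\int\ell F^2+C\al^2\int|\nabla F|^2 .
\]
So if $F$ has Rayleigh quotient $R$ on the double disc, its quotient on the double polygon is at least $R/(1+C\al+C\al^2R)$. As $\xi_{j+1}\leq Cj\leq m$, the eigenvalues of the double disc of index $k\leq j+1$ are $\al\xi_k^2/2$. Together with Lemma~\ref{lem:rad}, this gives
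\[
(1-C\al)\frac{\al\xi_k^2}2\leq\La_k(\delta)\leq\frac{\al\xi_k^2}2,\qquad k\leq j+1 .
\]
We have $\xi_{k+1}-\xi_k\geq c$ and $\al=\eta/j$. Hence these intervals are separated by relative gaps of at least $c/j$. The same comparison within odd functions places the $i$-th odd eigenvalue in the interval with $k=j$. All the claims follow.
\end{proof}

\begin{lem}\label{lem:eig}
For $k\leq j$,
\begin{equation}\label{eq:eig}
|\ov f_k|\leq Ce^{\al|t|/2},\qquad|\ov f_k'|\leq C\nu,\qquad|f_k^\perp|+|\nabla f_k^\perp|\leq C\al\nu^2e^{-|t|/2}.
\end{equation}
Moreover $|f_j|\leq C\nu|t|$ everywhere, and $|\ov f_j'|\geq\nu/2$ on $[-1,1]$.
\end{lem}

\begin{proof}
The case $k=0$ is trivial. Let $f=f_k$ with $k\geq1$, so that $-\Delta f=\nu_k^2e^{-\al|t|}(1+w)f$. Taking means gives
\begin{equation}\label{eq:ode}
-\ov f''=\nu_k^2e^{-\al|t|}\big(\ov f+\ov{wf}\big).
\end{equation}
As $f$ is bounded, the function $Y=\nu_k^{-2}\ov f'^2+e^{-\al|t|}\ov f^2$ tends to $0$ at $\pm\infty$. Let $M^2=\max Y$.

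Bounded harmonic functions on $\Sigma$ are constant, so
\[
f^\perp=-\frac{\nu_k^2}2\,H*\Big[e^{-\al|t|}\big((1+w)f^\perp+w\ov f\big)\Big].
\]
By~\eqref{eq:kernel} and H\"older's inequality, the operator acting on $f^\perp$ on the right has norm at most $C\nu_k^2<1/2$, both on $L^\infty$ and on $e^{-|t|/2}L^\infty$. We sum the Neumann series and then differentiate the convolution, to get
\[
|f^\perp|+|\nabla f^\perp|\leq C\al\nu_k^2Me^{-|t|/2}.
\]
In particular $\int|wf|\leq C\al M$.

By~\eqref{eq:ode} we have $Y'=-2\operatorname{sign}(t)\,\ell\ov f^2-2e^{-\al|t|}\,\ov{wf}\;\ov f'$. Thus
\begin{equation}\label{eq:Y}
Y(t)=2\int_t^\infty\ell\ov f^2+O(\al M^2)\qquad(t\geq0),
\end{equation}
and symmetrically for $t\leq0$. Since $\int\ell\ov f^2\leq\int\ell f^2\leq2$, it follows that $M\leq C$. This proves~\eqref{eq:eig}.

The normalization of $f$ now gives $\int\ell\ov f^2=1+O(\al)$. Averaging the two versions of~\eqref{eq:Y} at $t=0$, we find $Y(0)=1+O(\al)$. Since $f_j$ vanishes on $\{t=0\}$, this means that $|\ov f_j'(0)|=\nu(1+O(\al))$. The lower bound follows because $|\ov f_j''|\leq C\nu^2$. The bound $|f_j|\leq C\nu|t|$ follows from $|\partial_tf_j|\leq C\nu$.
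\end{proof}

\subsection{The distance to a point mass}

Let $\mu\geq0$ be the curvature measure of a smooth metric or of a doubled convex domain. We keep the normalization $\tau(0)=0$, and rotate so that $\int e^{\sqrt{-1}\varphi}d\mu$ is real and non-negative. Define
\[
D=\int_{-1}^1(1-\tau')\,dt\in[0,2],\qquad
\Theta=\int(1-\cos\varphi)\,d\mu\in[0,1],
\]
and let $b$ be the function given by $b(\tau(t))=1-\tau'(t)$.

\begin{lem}\label{lem:def}
The following estimates hold.
\begin{itemize}
\item[(a)] $1-\tau'(t)\leq D$ for $|t|\geq1$, and $|t-\tau(t)|\leq D(1+|t|)$ for all $t$.
\item[(b)] $\int\min(1,s^2)\,d\mu\leq CD/\al$.
\item[(c)] $\int_{-1}^1b\geq D/4$.
\item[(d)] $a(\mu)\leq\kappa_m-c\al^3\Theta+C\al^2D$.
\end{itemize}
In particular, $D=\Theta=0$ only for $\mu=\delta$.
\end{lem}

\begin{proof}
For $t\geq0$, formula~\eqref{eq:pv} gives
\[
\frac1{\tau'(t)}=\al\int_0^\infty\frac{p(t+y)}{p(t)}\,dy
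=\al\int_0^\infty e^{-\al y}\exp\Big(2\al\int\min\big(y,(s-t)_+\big)\,d\mu\Big)dy ,
\]
and there is a symmetric formula for $t\leq0$. So $1-\tau'$ is non-increasing in $|t|$ on each half-line, which proves (a).

The same formula gives $1/\tau'\geq1+2\al e^{-\al}\int\min(1,(s-t)_+)\,d\mu$, and hence
\[
1-\tau'(t)\geq\al e^{-\al}\int\min\big(1,(s-t)_+\big)\,d\mu .
\]
Now $\int_0^1\min(1,(s-t)_+)\,dt\geq\frac12\min(1,s_+^2)$. Adding the estimate for $t\leq0$ proves (b).

If $b(0)\leq1/2$, then $\tau'\geq1/2$ everywhere and $\int_{-1}^1b\geq\int_{-1}^1\tau'(1-\tau')\,dt\geq D/2$. Otherwise we use $|b'(\tau)|=|(\log\tau')'|\leq2\al$ to get $b\geq1/4$ on $[-1,1]$. This proves (c).

For (d), note that $|e^{-|t-s|}-e^{-|t|}|\leq\min(1,|s|)$, and that $e^{-\sqrt{-1}\varphi}$ has variance $1-(1-\Theta)^2\geq\Theta$. By (b), the variance in~\eqref{eq:area} is therefore at least $\Theta/(2e^2)-CD/\al$ for $|t|\leq1$. Also
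\[
\frac\al2e^{-\al}(2-D)\leq\int_{-1}^1p\leq\al .
\]
Inserting these bounds in~\eqref{eq:area} gives (d).
\end{proof}

\subsection{Transplantation}

Let $E$ be the span of $f_0,\dots,f_j$, with the norm $\|\cdot\|$ of $L^2(\ell e^{v_0})$. To $F\in E$ we associate the test function
\[
\hat F(t,\theta)=\ov F(\tau(t))+F^\perp(t,\theta).
\]
The map $F\mapsto\hat F$ is linear and injective. Write $F=yf_j+h$ with $h$ orthogonal to $f_j$. Let $L(F)$ be the sum of the absolute values of the coefficients of $F$ in the basis $f_0,\dots,f_j$, so that $L(h)\leq\sqrt j\,\|h\|$. The bounds~\eqref{eq:eig} hold for $F$ with an extra factor $L(F)$.

\begin{lem}\label{lem:energy}
We have
\[
\frac1\La\int|\nabla\hat F|^2\leq\Big(1-\frac{c\al D}j\Big)y^2+\Big(1-\frac cj\Big)\|h\|^2 .
\]
\end{lem}

\begin{proof}
The two summands of $\hat F$ are orthogonal for the Dirichlet integral, so
\[
\int|\nabla\hat F|^2=\int|\nabla F|^2-\int b\,\ov F'^2 .
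\]
By Lemma~\ref{lem:gap}, the first term is at most $\La(y^2+(1-c/j)\|h\|^2)$. We keep only a fraction $1/j$ of the second. Lemmas~\ref{lem:eig} and~\ref{lem:def}(c) give
\[
\int b\,\ov F'^2\geq\frac1j\int_{-1}^1b\Big(\frac12y^2\ov f_j'^2-\ov h'^2\Big)\geq\nu^2\Big(\frac{cD}jy^2-C\|h\|^2\Big).
\]
Since $\nu^2/\La=\al/2=\eta/(2j)$, the lemma follows for small $\eta$.
\end{proof}

\begin{lem}\label{lem:mass}
We have
\[
\int pe^v\hat F^2\geq\big(1-C\al^2D-C\eta\al^3\Theta\big)y^2+\Big(1-\frac{C\eta^2}j\Big)\|h\|^2 .
\]
\end{lem}

\begin{proof}
Put $u=v-v_0=-\al H*(\mu-\delta)$ and $W=e^{v_0}(1+u)$. Then $e^v\geq W$ and $\ov u=0$, and $\ov{u^2}\leq C\al^2$ by~\eqref{eq:kernel}.

\smallskip
\emph{Step 1: removing $\tau$.} Let $L=L(F)$, and for $X\in\R$ let
\[
\Psi(t,X)=\ov{W(X+F^\perp)^2}-X^2=\ov{w(1+u)}\,X^2+2\,\ov{WF^\perp}\,X+\ov{W(F^\perp)^2}.
\]
For $|X|\leq CLe^{\al|t|/2}$, estimates~\eqref{eq:kernel} and~\eqref{eq:eig} give
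\[
|\Psi|\leq C\al L^2e^{-|t|/4},\qquad|\partial_X\Psi|\leq C\al Le^{-|t|/4}.
\]
Both $\ov F(t)$ and $\ov F(\tau(t))$ lie in this range, and they differ by at most $CL|t-\tau|$. Moreover $\ell\leq\al$ and $|p-\ell|\leq\al(1-\tau')+\al|t-\tau|$. Since $\int p\,\ov F(\tau)^2=\int\ell\ov F^2$, Lemma~\ref{lem:def}(a) yields
\[
\Big|\int pW\hat F^2-\int\ell WF^2\Big|
=\Big|\int p\,\Psi(t,\ov F(\tau))-\int\ell\,\Psi(t,\ov F(t))\Big|\leq C\al^2DL^2 .
\]
Consequently
\begin{equation}\label{eq:mass}
\int pe^v\hat F^2\geq y^2+\|h\|^2+B(F,F)-C\al^2D\big(y^2+j\|h\|^2\big),
\end{equation}
where $B(F_1,F_2)=\int\ell e^{v_0}uF_1F_2$.

\smallskip
\emph{Step 2: a first order bound for $B$.} Let $|\zeta|^2=s^2+\varphi^2$ with $|\varphi|\leq\pi$. By Lemma~\ref{lem:def}(b),
\begin{equation}\label{eq:eps}
\eps^2:=\int\min(1,|\zeta|^2)\,d\mu\leq C(D/\al+\Theta).
\end{equation}
For $F_1,F_2\in E$ put $\sigma=\ell\,(e^{v_0}F_1F_2-\ov F_1\ov F_2)$ and $U=H*\sigma$. As $\ov u=0$ and $H$ is even,
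\begin{equation}\label{eq:B}
B(F_1,F_2)=\int u\sigma=-\al\int\big(U(\zeta)-U(0)\big)\,d\mu .
\end{equation}
By~\eqref{eq:kernel} and~\eqref{eq:eig},
\[
|U|+|\nabla U|\leq C\|\sigma\|_3\leq C\al^2L(F_1)L(F_2).
\]
Hence $|B(F_1,F_2)|\leq C\al^3\eps L(F_1)L(F_2)$, and in particular
\begin{equation}\label{eq:off}
2|B(yf_j,h)|+|B(h,h)|\leq C\al^4\eps^2y^2+C\al^2j\|h\|^2 .
\end{equation}

\smallskip
\emph{Step 3: a second order bound for $B(f_j,f_j)$.} Now take $F_1=F_2=f_j$. Since $\La$ is simple, $\sigma$ and $U$ are even under $x\mapsto-x$, so $\nabla U(0)=0$. We have
\[
\partial_\theta\sigma=\ell e^{v_0}\big(f_j^2\,\partial_\theta v_0+2f_j\,\partial_\theta f_j^\perp\big),\qquad
e^{v_0}\leq\frac1{1-e^{-|t|}},\qquad|\partial_\theta v_0|\leq\frac{2\al}{e^{|t|}-1}.
\]
The bound $|f_j|\leq C\eta|t|$ cancels the singularities at $t=0$. With~\eqref{eq:eig} it gives $|\partial_\theta\sigma|\leq C\al^2\eta^2$, and therefore also $|\sigma^\perp|\leq C\al^2\eta^2$. The identities
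\[
\nabla\partial_\theta U=\nabla H*\partial_\theta\sigma,\qquad\Delta U=2\sigma^\perp
\]
then show that all second derivatives of $U$ are bounded by $C\al^2\eta^2$. So is $U=H*\sigma^\perp$ itself. By~\eqref{eq:B},
\begin{equation}\label{eq:diag}
|B(f_j,f_j)|\leq C\al^3\eta^2\eps^2 .
\end{equation}

To finish, insert~\eqref{eq:off}, \eqref{eq:diag} and~\eqref{eq:eps} in~\eqref{eq:mass}, and use $\al\leq\eta$ and $\al^2j=\eta^2/j$.
\end{proof}

\subsection{End of the proof}

Let $Q$ be the maximum of the Rayleigh quotient~\eqref{eq:ray} over the non-zero functions $\hat F$, so that $\La_j(\mu)\leq Q$. By Lemmas~\ref{lem:energy} and~\ref{lem:mass},
\[
\frac Q\La\leq\max\left\{\frac{1-c\al D/j}{1-C\al^2D-C\eta\al^3\Theta},\ \frac{1-c/j}{1-C\eta^2/j}\right\}.
\]
For small $\eta$ the first entry is the larger one. We combine this with Lemma~\ref{lem:def}(d), using $1\leq\kappa_m\leq2$ and $\al^2=\eta\al/j$, and obtain
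\[
\log\frac{Q\,a(\mu)}{\La\kappa_m}\leq-(c-C\eta)\Big(\frac{\al D}j+\al^3\Theta\Big).
\]
Choose $C_0$ so that $\eta\leq2/C_0$ implies $c-C\eta>0$, as well as all the earlier smallness conditions. By Lemmas~\ref{lem:gap} and~\ref{lem:def},
\begin{equation}\label{eq:final}
\frac{\La_j(\mu)a(\mu)}\al\leq\frac{Q\,a(\mu)}\al<\la_i^D(P_m)\qquad\text{unless }\mu=\delta .
\end{equation}
In view of~\eqref{eq:norm}, this is the inequality of Theorem~\ref{thm3}. The rescaled metrics~\eqref{eq:apppol} show that it is optimal. Applying~\eqref{eq:final} to the double disc gives $\xi_j^2/2<\la_i^D(P_m)$, and the theorem is proved.

For Corollary~\ref{cor4}, take $j=1$ and let $\mu$ correspond, as in \S\ref{sec:ex}, to a symmetric convex domain of area $2\pi$. Then $\tau(t)=t$, so $\hat f_1=f_1$ is odd in $t$, while the weight $pe^v$ is even. The first Dirichlet eigenvalue of the domain is therefore at most $Q\,a(\mu)/\al$. By~\eqref{eq:final} it is less than $\la_1^D(P_m)$, unless $\mu$ is a point mass, in which case the domain is a regular $m$-gon.

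\end{document}
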